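\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FOPZ}{\mathsf{FOP}_{\mathbb{Z}}}
\newcommand{\tOh}{\tilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\Single}{\mathsf{Single}}
\newcommand{\Pair}{\mathsf{Pair}}

\title{Beating the Baseline in Linear Integer Arithmetic:\\
Deciding All Sentences with Five or More Quantifiers Faster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The class $\FOPZ$ of Gokaj and K\"unnemann contains the problems of deciding a fixed sentence of linear integer arithmetic whose $k$ quantifiers range over given sets of $n$ integer vectors. All of them can be solved in time $\tOh(n^{k-1})$. Combined with the recent subquadratic algorithm for 3-SUM, the completeness theorems for this class improve that bound polynomially for sentences built from at most three inequalities. For general sentences, they give an improvement only under the assumption that two geometric problems are subquadratic in every dimension.

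We remove both the assumption and the bound on the number of inequalities for all $k\ge5$: every such sentence can be decided deterministically in time $O(n^{k-1-\eps})$, where $\eps>0$ depends on the problem. For $k=3$ and $k=4$ we obtain the same bound in two cases:
\begin{enumerate}
\item the innermost set has size at most $n^{1-\gamma}$ for a constant $\gamma>0$;
\item no inequality involves all three innermost vectors, which covers all multidimensional ordering properties.
\end{enumerate}
The remaining cases with $k\in\{3,4\}$ stay open. Our tool is an algorithm that sums the entrywise product of constantly many matrices, each with few distinct rows and columns, polynomially faster than the product can be written down. It extends the recent hyperclique algorithms to matrices that share no coordinate system.
\end{abstract}

\section{Introduction}

How long does it take to decide a fixed sentence about a few sets of integer vectors? With $k$ quantifiers and sets of size $n$, exhaustive search takes time $O(n^k)$. If the atoms are linear inequalities, orthogonal range searching absorbs the innermost quantifier. This gives the \emph{baseline} of $\tOh(n^{k-1})$, where $\tOh$ hides polylogarithmic factors.

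Gokaj and K\"unnemann~\cite{GK25} introduced the class $\FOPZ$ of these problems and proved two completeness theorems for arbitrary quantifier prefixes. The baseline can be beaten polynomially for the \emph{whole} class if and only if two geometric problems, Pareto Sum Verification and Hausdorff Distance under $n$ Translations, are truly subquadratic in every dimension~\cite[Theorem~4]{GK25}. It can be beaten for all sentences expressible with at most \emph{three} inequalities if and only if 3-SUM is truly subquadratic~\cite[Theorem~5]{GK25}. They also observed an obstacle to going further. For each $k\ge3$, the class contains a problem that is hard under the 3-uniform hyperclique hypothesis~\cite[Theorem~15]{An22}.

Both hypotheses fell in 2026. Alman and Vassilevska Williams~\cite{AV26} presented a truly subquadratic algorithm for 3-SUM. The reductions of~\cite{GK25} therefore beat the baseline for sentences with at most three inequalities, and for sentences whose last two quantifiers are of the same kind. Soon afterwards, the hyperclique hypothesis was refuted~\cite{ALPPW26,CIMY26a,Fis26}. This removes the obstacle, but it gives no algorithm for $\FOPZ$, because the known reduction goes from hyperclique to $\FOPZ$. We are left with the following question.

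\begin{center}
\em Can the baseline be beaten regardless of the quantifier prefix\\ and of the number of inequalities?
\end{center}

\subsection{Our approach}

Fix a formula $\phi=Q_1x_1\dots Q_kx_k:\psi$. Here $Q_i\in\{\exists,\forall\}$, each $x_i$ is an integer vector of fixed dimension $d_i$, and $\psi$ is a Boolean combination of linear inequalities with integer coefficients in the coordinates of the $x_i$ and in some free variables. The problem $\FOPZ(\phi)$ receives sets $A_i\subseteq\Z^{d_i}$ and integer values for the free variables, and asks whether
\[
Q_1x_1\in A_1\ \dots\ Q_kx_k\in A_k:\ \psi .
\]
Unless stated otherwise, all sets have size at most $n$. As in~\cite{GK25}, all input numbers have absolute value at most $n^c$ for a fixed $c$. The class $\FOPZ^k$ contains the problems with $k$ quantifiers. We work on a word RAM with $O(\log n)$-bit words. The exponents $\eps$ in our results may depend on $\phi$, on $c$, and on the other constants in the statement. They are very small, and we do not optimize them.

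We do not reduce to 3-SUM. Instead, we split the first $k-1$ variables into two groups and view the truth value of $Q_kx_k:\psi$ as a matrix whose rows and columns are indexed by the two groups. We express this matrix through a constant number of matrices of the following kind.

\begin{definition}[Block matrix]
A matrix $M\in\{0,1\}^{A\times B}$ is an \emph{$m$-block matrix} if it is given by labelings $\alpha:A\to[m]$ and $\beta:B\to[m]$ and a table $E\in\{0,1\}^{m\times m}$ such that $M[a,b]=E[\alpha(a),\beta(b)]$.
\end{definition}

\subsection{Our Contributions}

\subsubsection{The baseline is never optimal for five or more quantifiers}

\begin{theorem}\label{thm:main}
Let $k\ge5$. For every problem in $\FOPZ^k$ there is an $\eps>0$ such that the problem can be solved deterministically in time $O(n^{k-1-\eps})$.
\end{theorem}

For $k\ge5$, this strengthens both completeness theorems above. It gives the conclusion of~\cite[Theorem~4]{GK25} without the assumption on the two geometric problems. It also gives the conclusion of~\cite[Theorem~5]{GK25} for any number of inequalities and without randomization. Theorem~\ref{thm:main} is a special case of the next result, in which the innermost set may have a different size.

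\begin{theorem}\label{thm:lopsided}
Let $k\ge3$ and $\gamma>0$. For every problem in $\FOPZ^k$ there is an $\eps>0$ such that all instances with
\[
|A_1|,\dots,|A_{k-1}|\le n\qquad\text{and}\qquad |A_k|\le n^{\lfloor (k-1)/2\rfloor-\gamma}
\]
can be solved deterministically in time $O(n^{k-1-\eps})$.
\end{theorem}

\subsubsection{Three and four quantifiers}

For $k\in\{3,4\}$, Theorem~\ref{thm:lopsided} applies whenever $|A_k|\le n^{1-\gamma}$. For example, it gives truly subquadratic algorithms in every fixed dimension for the two complete problems of~\cite{GK25},
\[
\forall a\in A\ \forall b\in B\ \exists c\in C:\ a+b\le c
\qquad\text{and}\qquad
\exists a\in A\ \forall b\in B\ \exists c\in C:\ \|b-c-a\|_\infty\le r,
\]
provided that $|C|\le n^{1-\gamma}$. (Vectors are compared coordinatewise.) For a large fragment, no restriction on the sizes is needed.

\begin{theorem}\label{thm:order}
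Let $k\ge3$, and suppose that no inequality of $\phi$ contains coordinates of all three vectors $x_{k-2},x_{k-1},x_k$. Then there is an $\eps>0$ such that $\FOPZ(\phi)$ can be solved deterministically in time $O(n^{k-1-\eps})$.
\end{theorem}

This fragment contains the multidimensional ordering properties of An et al.~\cite{An22}, whose atoms compare two coordinates. In particular, it contains the hyperclique-hard problems mentioned above.

We do \emph{not} settle the case where $k\in\{3,4\}$, all sets have size $n^{1-o(1)}$, and some inequality involves the last three vectors. The two questions at the end of~\cite{GK25} thus remain open, but only for this case.

\subsubsection{Products of block matrices}

All our algorithms rest on the following theorem.

\begin{theorem}\label{thm:block}
For every integer $d\ge0$ and every $\gamma>0$ there is an $\eps>0$ with the following property. Let $n\le|A|,|B|\le n^{O(1)}$ and $m\le n^{1-\gamma}$. Given $m$-block matrices $M_1,\dots,M_d$ on $A\times B$, labelings $\rho:A\to[m]$ and $\pi:B\to[m]$, and a table $\Gamma\in\{0,1\}^{[m]\times B}$, we can compute all the sums
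\[
S[a,j]=\sum_{b\in B:\ \pi(b)=j}\Gamma[\rho(a),b]\prod_{i=1}^dM_i[a,b]\qquad(a\in A,\ j\in[m])
\]
deterministically in time $O(|A||B|\,n^{-\eps})$.
\end{theorem}

The labelings of the different matrices are arbitrary and unrelated. Counting hypercliques is the special case in which all of them are coordinate projections of one grid: split every vertex into two halves, and let $a$ collect the first halves and $b$ the second halves.

\paragraph{Further Applications}
The \emph{Pareto sum} of $A,B\subseteq\Z^D$ is the set of maximal points of $A+B$.

\begin{theorem}\label{thm:pareto}
For every dimension $D$ and every $\gamma>0$ there is an $\eps>0$ such that the following holds. If $|A|,|B|\le n$ and the Pareto sum of $A$ and $B$ has at most $n^{1-\gamma}$ points, then a randomized algorithm computes it in time $O(n^{2-\eps})$ with high probability.
\end{theorem}

\subsection{Further Related Work}

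The closest earlier work is the hyperclique algorithm found independently by Alman, Li, Pant, Pratt and Williams~\cite{ALPPW26} and by Fischer~\cite{Fis26}. Chan, Itakura, Ma and Yu~\cite{CIMY26a} treat the 3-uniform case. These papers also point to related identities in work of Hrube\v{s} and in the recent refutations of the Exponential Time Hypothesis.

We take our overall strategy from~\cite{ALPPW26,Fis26}. One rewrites the sum as a low-rank part, handled by fast matrix multiplication, plus terms with exchanged indices, in which two factors can be merged. Their factors all live on a common grid. The new ingredient here is a version of this rewriting that lets us change the coordinate system between any two factors. Our proof does not use their theorems or the 3-SUM algorithm.

For purely existential sentences the right benchmark is $n^{\lceil k/2\rceil}$. It can be beaten for odd $k$ by combining~\cite[Theorem~1]{GK25} with the $k$-SUM algorithm of~\cite{CIMY26b}. For recent work on the two geometric problems, see Angrick et al.~\cite{ABGK26} on Hausdorff distances under translation, and Gokaj, Marianczuk and Truschel~\cite{GMT26} on output-sensitive Pareto sums. To our knowledge, none of Theorems~\ref{thm:main}--\ref{thm:pareto} was known.

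\section{Technical Overview}

\paragraph{From sentences to block matrices}
After a standard normalization, the innermost quantifier asks whether $x(a)+y(b)$ lies in a union of orthants. We cut the orthants into aligned boxes of constantly many shapes. For each shape, what remains is a membership test in a set of integers that is polynomially smaller than both $A$ and $B$. Perfect hashing modulo primes turns this test into a Boolean function of constantly many block matrices. With five quantifiers, both $a$ and $b$ are pairs of input vectors, so $|A|=|B|=n^2$ while there are only $O(n)$ orthants. This is where the bound $k\ge5$ comes from.

\paragraph{Absorbing one matrix at a time}
A \emph{slot} of a set $A$ is a way of writing $A=A'\times\{0,1\}^s$. A block matrix ignores a suitable slot of $A$, and also a suitable slot of $B$. We keep the product of the matrices processed so far in the form $F\cdot G$, where $F$ and $G$ ignore different slots. Both then have small tables. If the next matrix ignores the same slot as $G$, we multiply it into $G$.

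The difficulty is that the next matrix groups the elements of $A$ in an unrelated way. We are free to regroup $A$ only if the slots ignored by $F$ and $G$ both lie in $B$. We therefore leave the slot of $F$ in $B$ and move the slot of $G$ back and forth: to $B$ in order to regroup $A$, and then to the new slot of $A$.

\paragraph{Moving a slot}
For any finite group $\mathcal G$ of permutations of $A\times B$ and any function $\Phi$, we have
\[
\Phi=\sum_{\sigma\in\mathcal G}\Phi\circ\sigma\;-\sum_{\sigma\in\mathcal G\setminus\{\mathrm{id}\}}\Phi\circ\sigma .
\]
We build $\mathcal G$ from an error-correcting code, so that \emph{every} $\sigma\ne\mathrm{id}$ turns the direction that $G$ ignores in the desired way. The first sum is constant on orbits, and for $\Phi=F\cdot G$ its table is a batch of matrix products.

We make each orbit lie within a single row or a single column of $A\times B$. The first sum is then one function that ignores a slot on one side only. Since a block matrix also ignores a slot on the \emph{other} side, the process can restart from this function. Each restart absorbs at least one more matrix, so the recursion has constant depth.

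\section{Summing products of block matrices}\label{sec:block}

In this section we prove Theorem~\ref{thm:block}. We assume that $n$ is sufficiently large and write $L=\log_2n$. All sets have size $n^{O(1)}$, and all index manipulations are absorbed by the $\tOh$-notation. The elements of $A\times B$ are called \emph{points}. We write $\oplus$ and $\wedge$ for bitwise XOR and AND.

\subsection{Two auxiliary problems}

A \emph{slot of width $s$} in a set $A$ is an identification $A=A'\times\{0,1\}^s$. Any subset of the $s$ coordinates of a slot is again a slot.

\begin{lemma}[Layout]\label{lem:layout}
Let $\alpha:A\to[m]$ and $m2^s\le|A|$. In time $\tOh(|A|)$ we can add at most $|A|$ dummy elements to $A$, extend $\alpha$ to them, and find a slot of width $s$ in the enlarged set on which $\alpha$ does not depend.
\end{lemma}
\begin{proof}
Pad each class of $\alpha$ to a multiple of $2^s$ elements, and cut it into groups of size $2^s$.
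\end{proof}

In all other labelings, dummy elements receive arbitrary labels.

An \emph{instance} consists of sets $A,B$, of $m$-block matrices $M_1,\dots,M_d$ with row labelings $\alpha_1,\dots,\alpha_d$, and of a function $\Phi:A\times B\to\Z$. The task is to compute its \emph{value}
\[
\sum_{p\in A\times B}\Phi(p)\prod_{i=1}^dM_i[p].
\]

\begin{definition}
We consider the following classes of instances.
\begin{itemize}
\item $\Single(d)$: One of the sets $A,B$ has a slot $H$ on which $\Phi$ does not depend.
\item $\Pair(d,v)$, for $v=(v_1,v_2)\in\{(1,0),(1,1),(0,1)\}$: We have $A=A'\times V$ and $B=B'\times H\times V$ for Boolean cubes $H$ and $V$. We denote the slot coordinate of $A$ by $y\in V$, and those of $B$ by $h\in H$ and $z\in V$. For $x\in V$, let $\tau^v_x$ be the permutation of the points that maps
\[
(y,z)\mapsto(y\oplus v_1x,\ z\oplus v_2x)
\]
and fixes all other coordinates. We require $\Phi=F\cdot G$, where $F$ does not depend on $h$, and $G\circ\tau_x^v=G$ for all $x\in V$.
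\item $\Pair^*(d,v)$, for $d\ge1$: These are the instances of $\Pair(d,v)$ in which $\alpha_d$ does not depend on $y$.
\end{itemize}
\end{definition}

Functions are stored without repetition. Thus $\Phi$ (in $\Single$) and $F$ take $|A||B|/|H|$ entries, and $G$ takes $|A||B|/|V|$ entries. The tables of the block matrices are shared by all recursive calls and are never copied.

An instance has \emph{margin} $\eta>0$ if $|A|,|B|\ge mn^\eta$ and its slots have width at least $\eta L$. A class is \emph{easy} if for every $\eta>0$ there is an $\eps>0$ such that its instances of margin $\eta$ can be solved in time $O(|A||B|n^{-\eps})$. We require the algorithm to be deterministic and \emph{algebraic}: it only adds, subtracts and multiplies the entries of $\Phi,F,G$, at unit cost, and its control flow does not depend on them.

\subsection{Changing the direction}

We need the Gilbert--Varshamov code.

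\begin{lemma}\label{lem:code}
For $t\le s/6$, we can find in time $2^{s+t}s^{O(1)}$ a linear map $c:\mathbb F_2^t\to\mathbb F_2^s$ such that $c(u)$ has at least $s/4$ ones for every $u\ne0$.
\end{lemma}
\begin{proof}
Choose the images of the basis vectors one by one, each at Hamming distance at least $s/4$ from the span of the previous ones. A ball of radius $s/4$ has at most $2^{0.82s}$ elements, and $2^t2^{0.82s}<2^s$. Hence exhaustive search always finds a choice.
\end{proof}

The next lemma is the main step.

\begin{lemma}[Change of direction]\label{lem:shear}
Let $\{v,v'\}=\{(0,1),(1,1)\}$ or $\{v,v'\}=\{(1,0),(1,1)\}$. If $\Single(d)$ and $\Pair(d,v')$ are easy, then $\Pair(d,v)$ is easy. The same holds with $\Pair^*$ in place of $\Pair$.
\end{lemma}
\begin{proof}
We first treat $\{v,v'\}=\{(0,1),(1,1)\}$, so that $v_2=v_2'=1$ and $v_1=v_1'\oplus1$. Take an instance of $\Pair(d,v)$ with margin $\eta$. Let $\eps'>0$ be the saving for $\Pair(d,v')$ at margin $\eta/25$, and set
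\[
\kappa=\min\{\eta/50,\ \eps'/2\},\qquad s=\lfloor\eta L/6\rfloor,\qquad t=\lfloor\kappa L\rfloor .
\]
For large $n$ we have $t\le s/6$. Choose disjoint sets $I_1,I_2,I_3$ of coordinates of $V$, of sizes $s,s,t$. Write $y_i$ and $z_i$ for the restrictions of $y$ and $z$ to $I_i$. Let $c$ be the map of Lemma~\ref{lem:code}. Finding it takes time $\tOh(n^{\eta/3})$, which is negligible as $|A||B|\ge n^{2\eta}$.

For $u\in\{0,1\}^t$, let $\sigma_u$ be the permutation of the points that maps
\[
y_1\mapsto y_1\oplus(c(u)\wedge z_1),\qquad y_3\mapsto y_3\oplus u,
\]
and fixes all other coordinates. Since $c$ is linear, $\sigma_u\sigma_{u'}=\sigma_{u\oplus u'}$. Each orbit of this group has $2^t$ points, exactly one of which has $y_3=0$. With $\bar\Phi=\sum_u\Phi\circ\sigma_u$ we obtain
\begin{equation}\label{eq:identity}
\Phi=\bar\Phi-\sum_{u\ne0}(F\circ\sigma_u)\cdot(G\circ\sigma_u).
\end{equation}
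The value of an instance is linear in $\Phi$. It therefore suffices to compute the value for each term on the right, with the matrices $M_i$ unchanged.

\emph{The terms with $u\neq0$.}
The map $\sigma_u$ neither reads nor changes $h$, so $F\circ\sigma_u$ does not depend on $h$. Let $J\subseteq I_1$ be the support of $c(u)$, and let $x\in V$ be supported on $J$. We identify $x$ with its restriction to $I_1$, so that $c(u)\wedge x=x$. The map $\sigma_u\tau^{v'}_x$ sends $z_1$ to $z_1\oplus x$, and it sends $y_1$ to
\[
y_1\oplus v_1'x\oplus\bigl(c(u)\wedge(z_1\oplus x)\bigr)=y_1\oplus(c(u)\wedge z_1)\oplus v_1x .
\]
Hence $\sigma_u\tau^{v'}_x=\tau^v_x\sigma_u$. As $G$ is invariant under $\tau_x^v$, the function $G\circ\sigma_u$ is invariant under $\tau^{v'}_x$.

Thus, after shrinking $V$ to the coordinates in $J$, this term is an instance of $\Pair(d,v')$. Its margin is $\eta/25$, because $|J|\ge s/4\ge\eta L/25$. If $\alpha_d$ does not depend on $y$, then it does not depend on the smaller slot either, so instances of $\Pair^*$ yield instances of $\Pair^*$. Writing down and solving all these instances takes time
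\[
2^t\cdot\tOh\bigl(|A||B|(n^{-\eta/25}+n^{-\eps'})\bigr)\le\tOh\bigl(|A||B|(n^{-\eta/50}+n^{-\eps'/2})\bigr).
\]

\emph{Computing $\bar\Phi$.}
The function $\bar\Phi$ is constant on orbits, so we only need it at the points with $y_3=0$. Let $P$ be the set of points with $y_3=0$, $z_2=0$ and $h=0$. For $p\in P$, let $p^h$ denote $p$ with its $H$-coordinate set to $h$. Every point with $y_3=0$ can be written uniquely as $\tau^v_x(p^h)$ with $p\in P$, $h\in H$, and $x$ supported on $I_2$.

For such $x$, the maps $\sigma_u$ and $\tau_x^v$ commute with each other and with changes of $h$. Moreover, $F$ ignores $h$ and $G$ ignores $\tau^v_x$. Therefore
\[
\bar\Phi\bigl(\tau^v_x(p^h)\bigr)=\sum_{u\in\{0,1\}^t}F\bigl(\sigma_u\tau^v_x(p)\bigr)\cdot G\bigl(\sigma_u(p^h)\bigr).
\]
For fixed $p$, this is the product of a $2^s\times2^t$ matrix, indexed by $(x,u)$, and a $2^t\times|H|$ matrix, indexed by $(u,h)$. Both $2^s$ and $|H|$ are multiples of $2^t$. We cut the matrices into squares of side $2^t$ and apply Strassen's algorithm~\cite{Str69}, at a cost of $\tOh(2^s|H|2^{0.81t})$. Since $|P|=|A||B|/(2^{s+t}|H|)$, the total time is $\tOh(|A||B|2^{-0.19t})$.

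\emph{The term $\bar\Phi$.}
Split $B$ into $2^s$ parts of equal size according to $z_1$, and consider one part $B_0$. On $A\times B_0$, each $\sigma_u$ fixes $b$ and applies one and the same permutation to $a$. Describe $a\in A$ by the element of its orbit with $y_3=0$, together with its own value of $y_3$. This gives a slot of width $t$ in $A$ on which $\bar\Phi$ does not depend.

Since $|B_0|\ge mn^{\eta}/2^s\ge mn^{\eta/2}$, we have an instance of $\Single(d)$ with margin $\kappa/2$. By assumption, it can be solved in time $O(|A||B_0|n^{-\eps''})$ for some $\eps''>0$. Setting it up takes time $\tOh(|A|+|B_0|+|A||B_0|2^{-t})$. Summing over the parts gives a polynomial saving over $|A||B|$, which completes the first case.

If $\{v,v'\}=\{(1,0),(1,1)\}$, we exchange $y$ and $z$, and $A$ and $B$, throughout the argument. Now $\sigma_u$ changes $z_1$ and $z_3$, we split $A$ according to $y_1$, and the new slot lies in $B$. Nothing else changes, since we never used which of the two sets contains $H$.
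\end{proof}

\subsection{The induction}

\begin{lemma}\label{lem:induction}
For every $d\ge0$, the classes $\Single(d)$ and $\Pair(d,(1,0))$ are easy.
\end{lemma}
\begin{proof}
For $\Single(0)$, we add up the table of $\Phi$ and multiply by $|H|$. In $\Pair(0,(1,0))$, the function $G$ does not depend on $y$, so the value is
\[
\sum_{a',b',z}\Bigl(\sum_yF(a',y,b',z)\Bigr)\Bigl(\sum_hG(a',b',h,z)\Bigr).
\]
This takes time linear in the sizes of the tables. Now let $d\ge1$, and assume the lemma for $d-1$. Below, $\eta$ is the margin of the instance at hand.

\emph{Step 1: $\Single(d)$ is easy.}
Transposing all matrices if necessary, assume that $B=B'\times H$. Let $s=\lfloor\eta L/2\rfloor$, and shrink $H$ to width $s$. Then $|B'|\ge2^s$, so after padding $B'$ to at most twice its size, it has a slot $V$ of width $s$. Apply Lemma~\ref{lem:layout} to $\alpha_d$ to obtain a slot $V$ of width $s$ in $A$.

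Let $F$ be $\Phi$, extended by zero to all dummy rows and columns, and let $G=M_d$. Then $F$ does not depend on $h$, and $G$ does not depend on $y$. Together with $M_1,\dots,M_{d-1}$, this is an instance of $\Pair(d-1,(1,0))$ with the same value and margin $\eta/3$.

\emph{Step 2: $\Pair^*(d,(0,1))$ is easy.}
In an instance of $\Pair^*(d,(1,0))$, neither $G$ nor $M_d$ depends on $y$. Replacing $G$ by $G\cdot M_d$ gives an instance of $\Pair(d-1,(1,0))$, so $\Pair^*(d,(1,0))$ is easy. By Step~1 and Lemma~\ref{lem:shear}, so is $\Pair^*(d,(1,1))$, and then so is $\Pair^*(d,(0,1))$.

\emph{Step 3: $\Pair(d,(0,1))$ is easy.}
Here the only requirements are that $F$ does not depend on $h$ and that $G$ does not depend on $z$. Neither refers to the slot of $A$, so we may discard that slot and choose a new one. Shrink the slot $V$ of $B$ to width $s=\lfloor\eta L\rfloor$, and apply Lemma~\ref{lem:layout} to $\alpha_d$ with this width. Set $F=G=0$ on the dummy rows. The result is an instance of $\Pair^*(d,(0,1))$ with the same value and margin $\eta/2$, and Step~2 applies.

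\emph{Step 4: $\Pair(d,(1,0))$ is easy.}
By Steps~1 and~3 and Lemma~\ref{lem:shear}, the class $\Pair(d,(1,1))$ is easy, and then so is $\Pair(d,(1,0))$.

In Steps 1--3, the sets grow by at most a constant factor. The new tables are polynomially smaller than $|A||B|$ and are written in time near-linear in their size.
\end{proof}

To obtain many sums rather than one, we use the theorem of Baur and Strassen~\cite{BS83}. It states that a division-free arithmetic circuit of size $T$ computing a polynomial can be transformed, in time $O(T)$, into one of size $O(T)$ computing all its first partial derivatives.

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Let $s=\lfloor\gamma L/2\rfloor$. Apply Lemma~\ref{lem:layout} to $\rho$ with width $s$. Apply it also to $\pi$ with width $2s$, and split the resulting slot of $B$ into two slots $H$ and $V$ of width $s$.

Introduce variables $w[a,j]$. Let $F(a,b)=w[a,\pi(b)]$, with $F=0$ on dummy rows. Let $G(a,b)=\Gamma[\rho(a),b]$, with $G=0$ on dummy columns. This is an instance of $\Pair(d,(1,0))$ with margin $\gamma/3$, and its value is
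\[
\sum_{a,j}w[a,j]\,S[a,j].
\]
The algorithm of Lemma~\ref{lem:induction} is algebraic. Recording its operations thus gives a circuit of size $O(|A||B|n^{-\eps})$ for this linear form, whose partial derivatives are the numbers $S[a,j]$. These lie between $0$ and $|B|$. We evaluate the circuit for the derivatives modulo a power of two larger than $|B|$, so each operation takes constant time.
\end{proof}

Call a 0/1 matrix \emph{$m$-simple} if it is given as an entrywise Boolean function of a constant number of $m$-block matrices. Writing that function as a multilinear polynomial gives the following.

\begin{corollary}\label{cor:simple}
Theorem~\ref{thm:block} remains true when $\prod_iM_i$ is replaced by an $m$-simple matrix. The exponent $\eps$ depends on $\gamma$ and on the number of block matrices involved.
\end{corollary}

\section{Beating the baseline for $\FOPZ^k$}\label{sec:fopz}

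In this section, $N$ is a large parameter, $0<\gamma<1$ is a constant, and all integers have absolute value $N^{O(1)}$. We write $[\,\cdot\,]$ for the truth value of a statement. We begin with membership tests, using perfect hashing modulo primes in the spirit of~\cite{FKS84}.

\begin{lemma}[Membership]\label{lem:member}
Let $x:A\to\Z$, $y:B\to\Z$, and $X\subseteq\Z$ with $|X|\le N^{1-\gamma}$. The matrix $[x(a)+y(b)\in X]$ is $N^{1-\gamma/4}$-simple. A representation can be computed deterministically in time $\tOh(N^{2-\gamma/2}+|A|+|B|)$.
\end{lemma}
\begin{proof}
Let $P=N^{1-\gamma/2}$. There are $\Omega(P/\log N)$ primes in $[P/2,P]$, and only $O(1)$ of them divide the difference of two given distinct elements of $X$. Hence, for any $Y\subseteq X$, a random such prime makes a given element of $Y$ congruent to another one with probability $O(|Y|\log N/P)\le N^{-\gamma/4}$. So for some prime, at most $|Y|N^{-\gamma/4}$ elements collide. We find such a prime by trying all of them, in time $\tOh(P|X|)$.

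Start with $Y=X$, split off the elements that do not collide, and repeat with the rest. After at most $\lceil4/\gamma\rceil$ rounds, $X$ is partitioned into sets $X_i$ with primes $p_i\le P$ such that the elements of $X_i$ are distinct modulo $p_i$.

Choose a set $\mathcal Q$ of $O(1)$ primes, each at most $N^{\gamma/4}$, whose product exceeds $|x(a)+y(b)-\xi|$ for all $a,b$ and all $\xi\in X$. For $z=x(a)+y(b)$ we claim that
\[
z\in X_i\iff\text{for every $q\in\mathcal Q$ there is a $\xi\in X_i$ with $z\equiv\xi\pmod{p_iq}$.}
\]
The forward direction is clear. Conversely, the elements $\xi$ for the different $q$ are congruent modulo $p_i$, so they are equal. Then $z-\xi$ is divisible by all primes in $\mathcal Q$, and hence is zero.

For fixed $i$ and $q$, the condition on the right depends only on the residues of $x(a)$ and $y(b)$ modulo $p_iq\le N^{1-\gamma/4}$. It is therefore a block matrix, and its table can be filled in time $\tOh(N^{2-\gamma/2})$.
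\end{proof}

We pass from equalities to inequalities by comparing leading digits, as in~\cite{VW13}, but in a polynomially large base. For an integer $Q\ge2$, an \emph{aligned interval of level $j$} is a set $[vQ^j,(v+1)Q^j)$ with $v\in\Z$. An \emph{aligned box} is a product of aligned intervals, and its \emph{shape} is the vector of their levels. Distinct aligned boxes of the same shape are disjoint. For an integer $0\le u\le Q^K$, the interval $[0,u)$ is a union of aligned intervals of levels $0,\dots,K-1$, with at most $Q$ of each level.

\begin{lemma}[Dominance]\label{lem:dom}
Let $D$ be a constant, $x:A\to\Z^D$, $y:B\to\Z^D$, and $C\subseteq\Z^D$ with $|C|\le N^{1-\gamma}$. The matrix $[\exists c\in C:x(a)+y(b)\le c]$ is $N^{1-\gamma/12}$-simple. A representation can be computed deterministically in time $\tOh(N^{2-\gamma/6}+|A|+|B|)$.
\end{lemma}
\begin{proof}
Let $Q=\lceil N^{\gamma/(2D)}\rceil$. After a translation, all coordinates of $x(a)$ and $y(b)$ are nonnegative, and $z=x(a)+y(b)$ lies in $[0,Q^K)^D$ for a constant $K$.

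Within this cube, each orthant $\{z:z\le c\}$ is a union of aligned boxes, with at most $Q^D$ boxes of each shape $j\in\{0,\dots,K-1\}^D$. Write $\lfloor z/Q^j\rfloor$ for the vector with entries $\lfloor z_i/Q^{j_i}\rfloor$. Collecting the boxes of all orthants, we get sets $X_j\subseteq\Z^D$ with $|X_j|\le|C|Q^D\le N^{1-\gamma/3}$ such that
\[
\exists c\in C:z\le c\iff\lfloor z/Q^j\rfloor\in X_j\ \text{ for some shape $j$.}
\]
There are only $K^D$ shapes, so it suffices to treat one. We have
\[
\lfloor z/Q^j\rfloor=\lfloor x(a)/Q^j\rfloor+\lfloor y(b)/Q^j\rfloor+e(a,b),
\]
where $e(a,b)\in\{0,1\}^D$ lists the relevant carries of the additions in base $Q$.

The carries are determined by knowing, for each of the $DK$ pairs of corresponding digits of $x(a)$ and $y(b)$, whether their sum is at least $Q$ and whether it is at least $Q-1$. Each of these tests is a $Q$-block matrix, and $Q\le N^{1-\gamma/12}$.

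It remains to test, for each fixed $e\in\{0,1\}^D$, whether $\lfloor x(a)/Q^j\rfloor+\lfloor y(b)/Q^j\rfloor\in X_j-e$. The linear map $v\mapsto\sum_iv_i(2Q^K)^{i-1}$ is injective on the integer points of $[-1,Q^K)^D$. It turns this into a test on integers, and Lemma~\ref{lem:member} applies with $\gamma/3$ in place of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lopsided}]
We may assume that $\gamma\le1/2$ and that no set is empty. By negating the sentence if necessary, we may also assume that $Q_k=\exists$. Repeat elements so that $A_1,\dots,A_{k-1}$ become lists of length exactly $n$. This does not change the truth value. Let $r=\lfloor(k-1)/2\rfloor$ and
\[
A=A_1\times\dots\times A_{k-1-r},\qquad B=A_{k-r}\times\dots\times A_{k-1},\qquad N=n^r .
\]
Then $|A|\ge|B|=N$ and $|A||B|=n^{k-1}$.

We bring $\psi$ into the normal form used in~\cite{GK25}. After substituting the free variables, its $s$ inequalities read $\lambda_i(a)+\mu_i(b)\le\nu_i(x_k)$ for integer-valued affine functions $\lambda_i,\mu_i,\nu_i$. Put $x(a)=(\lambda(a),-\lambda(a))$ and $y(b)=(\mu(b),-\mu(b))$, both in $\Z^{2s}$.

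For each $x_k\in A_k$ and each assignment of truth values to the inequalities that satisfies $\psi$, create a vector $c\in\Z^{2s}$ as follows. If the $i$th inequality is assigned true, set $c_i=\nu_i(x_k)$. Otherwise, set $c_{s+i}=-\nu_i(x_k)-1$. Give all other coordinates a sufficiently large value. The set $C$ of these vectors satisfies
\[
\exists x_k\in A_k:\psi(a,b,x_k)\iff\exists c\in C:x(a)+y(b)\le c .
\]
Moreover, $|C|\le2^sn^{r-\gamma}\le N^{1-\gamma'}$ for $\gamma'=\gamma/(2r)$. By Lemma~\ref{lem:dom}, this matrix is $m$-simple for $m=N^{1-\gamma'/12}$. Computing its representation takes time $\tOh(N^{2-\gamma'/6}+n^{k-2})$, and $N^2\le n^{k-1}$.

Let $\pi(b)$ be $b$ without its last component. This labeling has $N^{1-1/r}\le m$ values. Apply Corollary~\ref{cor:simple} with size parameter $N$ and with $\Gamma$ equal to $1$ everywhere. In time $O(n^{k-1-\eps})$ we obtain, for every $(x_1,\dots,x_{k-2})$, the number of entries $x_{k-1}$ of $A_{k-1}$ for which $\exists x_k:\psi$ holds. Comparing this number with $0$ or $n$ resolves $Q_{k-1}$. The remaining quantifiers are evaluated in time $O(n^{k-2})$.
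\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\ge5$ we have $\lfloor(k-1)/2\rfloor\ge2$, so Theorem~\ref{thm:lopsided} applies with $\gamma=1/2$.
\end{proof}

\section{Sentences without three-way inequalities}\label{sec:order}

We now prove Theorem~\ref{thm:order}. The innermost set may have size $n$, so Lemma~\ref{lem:dom} does not apply. However, each of its elements now covers a combinatorial rectangle of $A\times B$. We sort these rectangles by their side lengths. This is where we need the table $\Gamma$ of Theorem~\ref{thm:block}.

\begin{lemma}\label{lem:rect}
Let $D\ge1$ be a constant and $|A|=|B|=n$. Let $x:A\to\Z^D$ and $y:B\to\Z^D$, and let $C$ be a set of $O(n)$ pairs of vectors in $\Z^D$. Call $(a,b)$ \emph{covered} if $x(a)\le c$ and $y(b)\le c'$ for some $(c,c')\in C$. Given an $O(\sqrt n)$-simple matrix $I$, we can compute the sums
\[
\sum_{b\in B}I[a,b]\cdot[(a,b)\text{ is not covered}]\qquad(a\in A)
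\]
deterministically in time $O(n^{2-\eps})$, for some $\eps>0$.
\end{lemma}
\begin{proof}
Replace coordinates by ranks, breaking ties arbitrarily, and adjust $C$ accordingly. Then $A$ and $B$ are point sets in $\{0,\dots,n-1\}^D$, and within each set the points differ in every coordinate. Let $\theta=1/(8D)$ and $Q=\lceil n^{\theta/(4D)}\rceil$.

Cut all orthants into aligned boxes in base $Q$. There are constantly many shapes. The covered pairs then form a union of $O(nQ^{2D})=O(n^{1+\theta/2})$ rectangles $R\times T$, where $R$ and $T$ are the points of $A$ and of $B$ in an aligned box. We store these rectangles in a dictionary, and we compute the sizes $|R|$ and $|T|$ by sorting the points into the boxes of each shape. Each rectangle gets the first of the following types that applies:
\begin{enumerate}
\item $|T|\ge n^{1-2\theta}$;
\item $|R|\ge n^{1-2\theta}$;
\item $|R|\ge n^\theta$ and $|T|\ge n^\theta$;
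\item none of the above.
\end{enumerate}
Let $U_i[a,b]$ indicate that $(a,b)$ lies in no rectangle of type $i$. Any entry of $U_i$ can be evaluated with one dictionary lookup per pair of shapes. We must compute the row sums of the entrywise product $I\,U_1U_2U_3U_4$.

\emph{Types 1 and 2.} Let $\Lambda$ be the least power of $Q$ with $\Lambda\ge n^{1-2\theta}$. Consider an aligned box with at least $n^{1-2\theta}$ points. As these points differ in every coordinate, all sides of the box have length at least $\Lambda$. So the box is a union of cells of the grid of side $\Lambda$.

Only $\lceil n/\Lambda\rceil^D=O(n^{1/4})$ cells meet $\{0,\dots,n-1\}^D$. Let $\rho(a)$ and $\pi(b)$ denote the cells of $a$ and $b$. Then $U_1[a,b]=Z[a,\pi(b)]$ and $U_2[a,b]=\Gamma[\rho(a),b]$ for tables $Z$ and $\Gamma$ that can be filled in time $\tOh(n^{5/4})$.

\emph{Type 3.} Fix a pair of shapes. Label each point by the box of the relevant shape that contains it if that box has at least $n^\theta$ points, and by a special symbol otherwise. There are at most $n^{1-\theta}+1$ labels. The labels of $a$ and $b$ determine whether $(a,b)$ lies in a rectangle of type 3 with these shapes. Hence $U_3$, and with it $I\,U_3$, is $n^{1-\theta/2}$-simple. The tables are filled in time $\tOh(n^{2-\theta})$.

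Corollary~\ref{cor:simple} now gives the sums $S[a,j]$ of $I\,U_2U_3$ over each row $a$ and each cell $j$. The row sums of $I\,U_1U_2U_3$ are $\sum_jZ[a,j]S[a,j]$.

\emph{Type 4.} Here both sides are smaller than $n^{1-2\theta}$, and one is smaller than $n^\theta$. So $|R||T|\le n^{1-\theta}$, and these rectangles contain $O(n^{2-\theta/2})$ pairs in total. We list these pairs and remove duplicates. For each of them, we subtract its entry of $I\,U_1U_2U_3$ from the corresponding row sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
As before, assume that $Q_k=\exists$ and that the other sets are lists of length $n$. Enumerate all values of $x_1,\dots,x_{k-3}$, and put $A=A_{k-2}$ and $B=A_{k-1}$. It suffices to compute, in time $O(n^{2-\eps})$, for each $a\in A$ the number of $b\in B$ for which no $x_k$ satisfies $\psi$.

An inequality that does not contain $x_k$ reads $\lambda(a)\le\mu(b)$ for integer-valued functions $\lambda$ and $\mu$. Shift both sides to be nonnegative and write them in base $\lceil\sqrt n\rceil$. The inequality is then determined by constantly many comparisons of single digits. Thus, for each assignment $\omega$ of truth values to these inequalities, the matrix $I_\omega$ that indicates the pairs $(a,b)$ realizing $\omega$ is $O(\sqrt n)$-simple.

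Substitute $\omega$ into $\psi$. Every remaining inequality contains $x_k$, and hence misses $a$ or $b$. In the normal form from the proof of Theorem~\ref{thm:lopsided}, each coordinate therefore involves only one of $a$ and $b$. After adding trivial coordinates, $\exists x_k:\psi$ becomes a covering condition as in Lemma~\ref{lem:rect}, with $|C|=O(n)$. We apply that lemma with $I=I_\omega$ and add up the results over the constantly many $\omega$.
\end{proof}

\section{Application: Computing small Pareto sums}

The algorithm combines random sampling with our counting result. The idea of spending one near-linear search on each output point goes back to Clarkson~\cite{Cla94}.

\begin{proof}[Proof of Theorem~\ref{thm:pareto}]
We may assume $\gamma<1$. We maintain a subset $C$ of the Pareto sum, initially empty. Call $(a,b)$ \emph{uncovered} if no $c\in C$ satisfies $a+b\le c$. With a range tree on $C$, this can be tested in polylogarithmic time.

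In each round we draw $\lceil3n^{1+\gamma/2}\ln n\rceil$ uniformly random pairs. If none is uncovered, we stop. Otherwise we take an uncovered pair $(a,b)$. Among all sums $a'+b'\ge a+b$, we find one with the largest coordinate sum, using one range maximum query on $B$ for each $a'\in A$. This sum is a maximal point of $A+B$, and it is not yet in $C$. We add it to $C$ and rebuild the range tree.

There are at most $n^{1-\gamma}+1$ rounds, so this phase takes time $\tOh(n^{2-\gamma/2})$. If more than $n^{1-\gamma/2}$ pairs are uncovered, a round misses all of them with probability at most $n^{-3}$. Hence, with high probability, at most $n^{1-\gamma/2}$ uncovered pairs remain when we stop.

Since $|C|\le n^{1-\gamma}$, we can apply Lemma~\ref{lem:dom} and Corollary~\ref{cor:simple}, after padding $A$ and $B$ to lists of length $n$. In time $O(n^{2-\eps})$, they find the set $A_0$ of all $a$ that occur in an uncovered pair. With high probability, $|A_0|\le n^{1-\gamma/2}$.

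Every point of the Pareto sum either lies in $C$ or is the sum of an uncovered pair. So the Pareto sum is the set of maximal points of $C\cup(A_0+B)$. These can be computed in near-linear time in the size of this set~\cite{KLP75}, that is, in time $\tOh(n^{2-\gamma/2})$.
\end{proof}

\section{Future Work}

Our method stops at a specific kind of matrix. Let $f$ be an arbitrary function on about $n$ integers, and let $x$ and $y$ be injective on sets of size $n$. The matrix $f(x(a)+y(b))$ has a short description, but all its rows and columns can be distinct, so it need not be a block matrix. Such matrices arise for $k=3$ when the innermost set has size $n$. For $k=4$, grouping two variables produces repeated rows, but not repeated columns.

\begin{center}
\em Does Theorem~\ref{thm:main} extend to $k=4$, or even to $k=3$?
\end{center}

By~\cite[Theorem~4]{GK25}, a positive answer for $k=3$ is equivalent to removing the restriction $|C|\le n^{1-\gamma}$ from our algorithms for the two geometric problems.

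Finally, our exponents shrink quickly as the formula grows. An exponent in Theorem~\ref{thm:order} that is independent of the formula would refute the Orthogonal Vectors hypothesis~\cite[Theorem~16]{An22}.

\begin{center}
\em How fast must the saving in Theorem~\ref{thm:block} decay with the number of matrices?
\end{center}

\end{document}
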